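\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\proj}{\mathrm{Proj}}
\newcommand{\projw}{\mathrm{Proj}_W}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Short Proofs of the Partial and Exact Recovery Thresholds for a Projected Random Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a random $d$-uniform hypergraph on $n$ vertices with degrees of order $n^\delta$, and replace every hyperedge by a clique. Bresler, Guo, Polyanskiy and Yao found the thresholds in $\delta$ for recovering the hypergraph from the resulting graph, partially or exactly, with or without edge multiplicities, and showed that all four transitions are all-or-nothing. We give short, self-contained proofs of their four theorems. One encoding argument, which needs only the expected number of cliques, proves every impossibility statement above $\frac{d-1}{d+1}$. One discharging argument gives exact recovery up to its threshold for every $d\geq 3$.
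\end{abstract}

\section{Introduction}

Network data often record only which pairs of individuals have interacted, even when the interactions took place in larger groups. The groups form a hypergraph, and the data form its \emph{projection}, the graph obtained by placing a clique on each group. One would like to know when the groups can be read back from this graph.

Bresler, Guo and Polyanskiy~\cite{BGP} posed this question for a random $d$-uniform hypergraph with degrees of order $n^\delta$. They found the threshold for exact recovery when $d=3$ and gave bounds for larger $d$. Bresler, Guo, Polyanskiy and Yao~\cite{BGPY} then determined the thresholds for partial and exact recovery for every $d$. They also showed that the best possible performance jumps from nearly perfect to trivial, an all-or-nothing transition of the kind known in sparse regression~\cite{RXZ}.

Later work has extended the model. Gong, Li and Xu~\cite{GLX} study noisy projections. Their paper contains a short proof of the positive half of the partial recovery theorem, and it quotes the negative half from~\cite{BGPY}. Morgan and Guo~\cite{MG} extend the positive half to hyperedges of several sizes. Neither paper treats exact recovery. To our knowledge, the arguments of~\cite{BGP,BGPY} are so far the only proofs of the negative half and of the exact recovery thresholds.

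These are the long parts of~\cite{BGPY}, and the purpose of this paper is to replace them. We use no result from the papers above. The only probabilistic tools are the inequalities of Markov and Chebyshev.

\subsection{Main results}

Fix $d\geq 3$ and put
\[
\delta_*=\frac{d-1}{d+1},\qquad \delta_a=\frac{2d-4}{2d-1},\qquad \gamma=\min(\delta_*,\delta_a).
\]
Thus $\gamma=\delta_a$ for $3\leq d\leq 5$, and $\gamma=\delta_*$ for $d\geq 5$. We prove the following statements, which are Theorems 1.1--1.4 of~\cite{BGPY}. The terms in them are defined in Section~\ref{sec:model}.

\begin{theorem}[Partial recovery]\label{thm:partial}
The partial recovery loss tends to $0$ for $\delta<\delta_*$ and to $1$ for $\delta>\delta_*$.
\end{theorem}

\begin{theorem}[Partial recovery with multiplicities]\label{thm:partialw}
The weighted partial recovery loss tends to $0$ for $\delta<\delta_*$ and to $1$ for $\delta>\delta_*$.
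\end{theorem}

\begin{theorem}[Exact recovery]\label{thm:exact}
The probability of exact recovery tends to $1$ for $\delta<\gamma$ and to $0$ for $\delta>\gamma$.
\end{theorem}

\begin{theorem}[Exact recovery with multiplicities]\label{thm:exactw}
The probability of weighted exact recovery tends to $1$ for $\delta<\delta_*$ and to $0$ for $\delta>\delta_*$.
\end{theorem}

The first two theorems are proved in full in Sections~\ref{sec:clique} and~\ref{sec:nothing}. The proofs of the other two begin in Section~\ref{sec:swaps} and are completed in the appendices. Table~\ref{tab:compare} shows what each new step replaces. The auxiliary results of~\cite{BGPY}, such as its entropy estimates and its sharp density bound for ambiguous graphs when $d\geq 6$, are neither needed nor reproved.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.20\textwidth}|p{0.42\textwidth}|p{0.27\textwidth}|}
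\hline
Step & Proof in~\cite{BGPY} & Proof here\\
\hline
Number of cliques & Asymptotic mean and a variance bound, by convex relaxation & Upper bound on the mean (Corollary~\ref{cor:q})\\
\hline
Impossibility above $\delta_*$ & Overlap of two posterior samples, with further arguments for multiplicities and for $\delta\geq1$ & One count (Theorem~\ref{thm:nothing})\\
\hline
Reduction to bounded size & Quoted from~\cite{BGP} & First moment (Lemma~\ref{lem:bounded})\\
\hline
Density of ambiguous configurations & Quoted from~\cite{BGP} for $d=3$; a case analysis for $d=4$; a degree count for $d\geq5$ & One discharging argument (Theorem~\ref{thm:dense})\\
\hline
\end{tabular}
\caption{The two proofs, step by step.}
\label{tab:compare}
\end{table}

\subsection{Notation}

We identify graphs and hypergraphs with their edge sets, write $xy$ for $\{x,y\}$, and use $\sd$ for symmetric difference. For a family $H$ of $d$-sets, $V(H)$ is the union of its members and $\proj(H)$ is the set of pairs contained in some member. The \emph{weighted projection} $\projw(H)$ records, for each pair, how many members contain it. A \emph{clique} always has $d$ vertices. Following~\cite{BGP}, call two $d$-sets adjacent if they share at least two vertices. This defines \emph{two-connected} families and \emph{two-connected components}.

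Put $r=\binom d2$ and $\theta=1-\delta_*=\frac{2}{d+1}$. The value $\delta_*$ enters through the identity
\begin{equation}\label{eq:key}
t-1-\delta_*-\theta\binom t2=\frac{(t-2)(d-t)}{d+1}\geq 0\qquad(2\leq t\leq d).
\end{equation}
In particular, $d-1-\delta_*=\theta r=d\delta_*$. A factorization of this form is used in the proof of Proposition~2.7 of~\cite{GLX}, and an equivalent inequality appears in Appendix~E of~\cite{BGPY}.

\subsection{Random hypergraph model and recovery criteria}\label{sec:model}

Fix $c>0$ and $\delta<d-1$, and let $p=(c+o(1))n^{-d+1+\delta}$. The random hypergraph $\cH$ contains each $d$-subset of $[n]$ independently with probability $p$. Its expected size is $\mu=p\binom nd=\Theta(n^{1+\delta})$. Let $\cH_c\supseteq\cH$ be the set of cliques of $\proj(\cH)$, and let $q=\Pr[[d]\in\cH_c]$. Limits are taken as $n\to\infty$, and ``with high probability'' means with probability $1-o(1)$.

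An \emph{estimator} is a hypergraph $\widehat\cH$ that is a function of $\proj(\cH)$. The \emph{partial recovery loss} is the minimum of $\E|\widehat\cH\sd\cH|/\mu$ over all estimators. The \emph{probability of exact recovery} is the maximum of $\Pr[\widehat\cH=\cH]$. In the \emph{weighted} versions, $\widehat\cH$ may be any function of $\projw(\cH)$.

\section{Overview of main ideas}

\subsection{Weighted versus unweighted projection}

Since $\projw(\cH)$ determines $\proj(\cH)$, every estimator is also a weighted estimator. Whenever the two models have the same threshold, it is therefore enough to give an unweighted algorithm and a weighted impossibility proof.

\subsection{The clique estimator}\label{sec:clique}

The papers~\cite{BGP,BGPY,GLX,MG} bound the probability that a small graph lies in $\proj(\cH)$ by summing over the ways in which hyperedges can cover it. We use the dual form of that bound, in which it suffices to exhibit one weighting of the edges. Given weights $w$ on the edges of a graph $F$, write $w(F)$ for the total weight and $w(g)$ for the weight of the edges inside a vertex set $g$.

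\begin{lemma}\label{lem:cover}
Fix a finite vertex set $U$, a graph $F$ on $U$, a family $D$ of $d$-subsets of $U$, and weights $w:F\to[0,\infty)$, none depending on $n$. Suppose that
\begin{equation}\label{eq:light}
w(g)\leq |g\cap U|-1-\delta\quad\text{for every $d$-set $g\notin D$ with $|g\cap U|\geq2$.}
\end{equation}
Then $\Pr[F\subseteq\proj(\cH\setminus D)]=O(n^{-w(F)})$.
\end{lemma}

\begin{proof}
Let $g$ range over the sets in~\eqref{eq:light}, and let $Z$ be the sum of $w(g)$ over those that belong to $\cH$. There are $O(n^{d-t})$ sets with $|g\cap U|=t$, and each has $pn^{w(g)}=O(n^{t-d})$. Hence
\[
\E\, n^Z\leq\prod_g\bigl(1+pn^{w(g)}\bigr)\leq\exp\Bigl(\sum_g pn^{w(g)}\Bigr)=O(1).
\]
If $F\subseteq\proj(\cH\setminus D)$ then $Z\geq w(F)$. Apply Markov's inequality to $n^Z$.
\end{proof}

Let $\rho=\min(1,n^{\delta-1})$, which is the order of the edge density of $\proj(\cH)$.

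\begin{corollary}\label{cor:q}
If $\delta<\delta_*$ then $q-p=o(p)$. If $\delta>\delta_*$ then $q=O(\rho^r)$.
\end{corollary}

\begin{proof}
Let $F$ be the complete graph on $U=[d]$, and write $t=|g\cap U|$.

Suppose $\sigma=\delta_*-\delta>0$. Take $D=\{[d]\}$ and give every edge weight $\theta+\frac{\sigma}{r-1}$. A $d$-set $g\neq[d]$ contains at most $r-1$ edges of $F$, so $w(g)\leq\theta\binom t2+\sigma$, and~\eqref{eq:light} follows from~\eqref{eq:key}. Since $w(F)=d-1-\delta+\frac{\sigma}{r-1}$, the lemma gives $q-p=O(pn^{-\sigma/(r-1)})$.

Suppose $\delta_*<\delta<1$. Take $D=\emptyset$ and give every edge weight $1-\delta=\theta-(\delta-\delta_*)$. For $t\geq2$ we have $w(g)\leq\theta\binom t2-(\delta-\delta_*)$, so~\eqref{eq:light} holds again and $q=O(\rho^r)$. For $\delta\geq1$ we have $\rho=1$ and there is nothing to prove.
\end{proof}

The estimator $\cH_c$, introduced in~\cite{BGP}, has loss $(q-p)/p$. It therefore succeeds below $\delta_*$.

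\subsection{Impossibility of partial recovery}\label{sec:nothing}

Given an estimator, a hypergraph can be described by its weighted projection together with the set of cliques on which the estimator errs. Above $\delta_*$, there are too few descriptions with a small error set to account for much probability.

This is a version of the counting bound of group testing~\cite{BJA,AJS}, and it shares with~\cite{NZ} the theme that first moment estimates can prove the ``nothing'' half of a transition. A count of projections and the restriction to cliques both occur in Appendix~A of~\cite{BGPY}, inside an analysis of two posterior samples. We apply them directly to the errors of the estimator. Then neither a lower bound nor a concentration estimate for $|\cH_c|$ is needed.

\begin{theorem}\label{thm:nothing}
Let $\delta_*<\delta<d-1$ and $0<\eta<1$. Uniformly over all weighted estimators,
\[
\Pr\bigl[\,|\widehat\cH\sd\cH|\leq(1-\eta)\mu\,\bigr]=o(1).
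\]
\end{theorem}

\begin{proof}
Put $R=\rho^r/p$. Then $R=\Theta(n^a)$ with $a>0$: the exponent is $a=(r-1)(\delta-\delta_*)$ for $\delta\leq1$, and $a=d-1-\delta$ for $\delta\geq1$. By Corollary~\ref{cor:q}, $\E|\cH_c|=O(R\mu)$.

Call a hypergraph $H$ \emph{typical} if $\bigl||H|-\mu\bigr|\leq\mu^{2/3}$ and $\proj(H)$ has at most $R\mu\log n$ cliques. By the inequalities of Chebyshev and Markov, $\cH$ is typical with high probability.

We may assume $\widehat\cH\subseteq\cH_c$, because discarding non-cliques from the output only removes errors. A hypergraph is determined by its weighted projection and its error set. We use this to count the typical $H$ on which there are at most $(1-\eta)\mu$ errors.
\begin{itemize}
\item The weighted projection is a list of $\binom n2$ nonnegative integers whose sum is at most $M=\lfloor r(\mu+\mu^{2/3})\rfloor$. Since $1+n^2/M=\Theta(1/\rho)$, the number of such lists is
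\[
\binom{\binom n2+M}{M}\leq\Bigl(e+\frac{en^2}{M}\Bigr)^M=\rho^{-r\mu}\,n^{o(\mu)}.
\]
\item The error set is a subset of the cliques, which the projection determines. A set of size at most $Q$ has at most $(eQ/k)^k$ subsets of size at most $k$, for $0<k\leq Q$. So, given the projection, the number of error sets is at most
\[
\Bigl(\frac{eR\log n}{1-\eta}\Bigr)^{(1-\eta)\mu}=R^{(1-\eta)\mu}\,n^{o(\mu)}.
\]
\end{itemize}
Each typical $H$ has probability at most $p^{|H|}=p^\mu n^{o(\mu)}$. The total probability of the hypergraphs counted is thus at most
\[
(p/\rho^r)^\mu\,R^{(1-\eta)\mu}\,n^{o(\mu)}=R^{-\eta\mu}\,n^{o(\mu)}=n^{-(a\eta-o(1))\mu}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:partial} and~\ref{thm:partialw}]
For $\delta<\delta_*$, both losses are at most $(q-p)/p$, which is $o(1)$ by Corollary~\ref{cor:q}. For $\delta>\delta_*$, Theorem~\ref{thm:nothing} shows that both are at least $1-\eta-o(1)$ for every $\eta\in(0,1)$. The empty estimator shows that both are at most $1$.
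\end{proof}

\subsection{Swaps and exact recovery}\label{sec:swaps}

For exact recovery we output, as in~\cite{BGP}, a smallest hypergraph with the observed projection. This fails only if some hyperedges of $\cH$ can be exchanged for at most as many others without changing the observation.

\begin{definition}
A \emph{swap} is a pair $(A,B)$ of disjoint finite families of $d$-sets such that $|A|\geq|B|$ and $A\cup B$ is nonempty and two-connected. For a swap we always write
\[
D=A\cup B,\qquad U=V(D),\qquad P=\proj(A)\sd\proj(B).
\]
The swap is \emph{balanced} if $\projw(A)=\projw(B)$. A hypergraph $H$ \emph{admits} the swap if $A\subseteq H$ and $P\subseteq\proj(H\setminus D)$.
\end{definition}

Note that $|A|\geq1$, and that if $H$ admits the swap then every member of $D$ is a clique of $\proj(H)$.

\begin{lemma}\label{lem:swap}
Let $H'\neq H$. If $\proj(H')=\proj(H)$ and $|H'|\leq|H|$, then $H$ admits a swap. If $\projw(H')=\projw(H)$, then $H$ admits a balanced swap.
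\end{lemma}

\begin{proof}
The second hypothesis implies the first, since the total multiplicity is $r|H|$. Some two-connected component $D$ of $H\sd H'$ has $|D\cap H|\geq|D\cap H'|$. Put $A=D\cap H$ and $B=D\cap H'$. A pair in $\proj(D)$ lies in no member of another component. So a pair covered by just one of $A$ and $B$, being covered by both $H$ and $H'$, lies in a member of $H\cap H'\subseteq H\setminus D$. For the same reason, equal multiplicities in $H$ and $H'$ force equal multiplicities in $A$ and $B$.
\end{proof}

The next lemma shows that only swaps of bounded size matter. It is due to~\cite{BGP}. Appendix~\ref{app:bounded} derives it from Lemma~\ref{lem:cover}.

\begin{lemma}\label{lem:bounded}
If $\delta<\delta_*$, there is a constant $L$ such that, with high probability, every two-connected subfamily of $\cH_c$ has at most $L$ vertices.
\end{lemma}

It remains to show that the expected number of admitted copies of each fixed swap tends to zero. This comes down to the following deterministic statement, proved in Appendix~\ref{app:dense}.

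\begin{theorem}\label{thm:dense}
For every swap there are weights $w:P\to[0,\infty)$ such that
\begin{enumerate}
\item[(a)] $w(g)\leq|g\cap U|-1-\gamma$ for every $d$-set $g\notin D$ with $|g\cap U|\geq2$;
\item[(b)] $|U|\leq(d-1-\gamma)|A|+w(P)$.
\end{enumerate}
Every balanced swap also satisfies
\begin{enumerate}
\item[(c)] $|U|\leq(d-1-\delta_*)|A|$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:exact} deduces Theorems~\ref{thm:exact} and~\ref{thm:exactw}.

\section{Future directions}

We mention two questions to which these arguments may be relevant.
\begin{enumerate}
\item Morgan and Guo~\cite{MG} conjecture that their condition for recovering the largest hyperedges of a non-uniform hypergraph is sharp. Can the count in Theorem~\ref{thm:nothing} be adapted when most edges of the projection come from hyperedges of other sizes?
\item The theorems say nothing at $\delta=\delta_*$. There the ratio $R$ is bounded, and our count loses too much. How does the partial recovery loss depend on $c$ at this point?
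\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AJS}
M.~Aldridge, O.~Johnson and J.~Scarlett.
Group testing: an information theory perspective.
\emph{Foundations and Trends in Communications and Information Theory} 15, 2019. arXiv:1902.06002.

\bibitem{BJA}
L.~Baldassini, O.~Johnson and M.~Aldridge.
The capacity of adaptive group testing.
In \emph{IEEE International Symposium on Information Theory}, 2013.

\bibitem{BGP}
G.~Bresler, C.~Guo and Y.~Polyanskiy.
Thresholds for reconstruction of random hypergraphs from graph projections.
In \emph{Conference on Learning Theory}, PMLR 247:632--647, 2024. arXiv:2502.08840.

\bibitem{BGPY}
G.~Bresler, C.~Guo, Y.~Polyanskiy and A.~Yao.
Partial and exact recovery of a random hypergraph from its graph projection.
In \emph{Conference on Learning Theory}, PMLR 291:534--593, 2025. Numbering refers to arXiv:2502.14988.

\bibitem{GLX}
S.~Gong, Z.~Li and Q.~Xu.
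Detection and reconstruction of a random hypergraph from noisy graph projection.
arXiv:2506.17527, 2025.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem{MG}
A.~Morgan and C.~Guo.
Achievability of heterogeneous hypergraph recovery from its graph projection.
arXiv:2603.01268, 2026.

\bibitem{NZ}
J.~Niles-Weed and I.~Zadik.
It was ``all'' for ``nothing'': sharp phase transitions for noiseless discrete channels.
arXiv:2102.12422, 2021.

\bibitem{RXZ}
G.~Reeves, J.~Xu and I.~Zadik.
The all-or-nothing phenomenon in sparse linear regression.
arXiv:1903.05046, 2019.

\end{thebibliography}

\appendix

\section{Structure of the projected graph}\label{app:bounded}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Let $\sigma=\delta_*-\delta$ and $L=2+\lceil3r/\sigma\rceil$. Suppose a two-connected family of cliques has more than $L$ vertices. List its members so that each one after the first is adjacent to an earlier one, and stop as soon as more than $L$ vertices have appeared. The listed cliques project to a graph $F\subseteq\proj(\cH)$ on $v$ vertices, where $L<v\leq L+d$.

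The first clique has $d$ vertices and $r$ edges, and $\theta r\geq d-2$. A later clique with $t\geq2$ old vertices brings $d-t$ new vertices and at least $r-\binom t2$ new edges. By~\eqref{eq:key}, $\theta\bigl(r-\binom t2\bigr)\geq d-t$. Summing gives $\theta|F|\geq v-2$, and in particular $|F|\geq L-2$.

Now fix any graph $F$ with these properties, and give each edge weight $\theta+\sigma/r$. By~\eqref{eq:key}, condition~\eqref{eq:light} holds with $D=\emptyset$. So the expected number of copies of $F$ in $\proj(\cH)$ is
\[
O\bigl(n^{v-\theta|F|-\sigma|F|/r}\bigr)=O\bigl(n^{2-\sigma(L-2)/r}\bigr)=O(1/n).
\]
Up to isomorphism there are finitely many graphs on at most $L+d$ vertices, so a union bound completes the proof.
\end{proof}

\section{Exact recovery}\label{app:exact}

\subsection{Proof of Theorem~\ref{thm:exact}}

\noindent\textbf{Below the threshold.}
Let $\delta<\gamma$. Fix a swap and take the weights from Theorem~\ref{thm:dense}. By part~(a), Lemma~\ref{lem:cover} applies with $F=P$. The events $A\subseteq\cH$ and $P\subseteq\proj(\cH\setminus D)$ are independent, and the swap has at most $n^{|U|}$ copies in $[n]$. By part~(b), the expected number of copies that $\cH$ admits is
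\[
O\bigl(n^{|U|-(d-1-\delta)|A|-w(P)}\bigr)=O\bigl(n^{-(\gamma-\delta)|A|}\bigr)=o(1).
\]
Lemma~\ref{lem:bounded} excludes swaps with $|U|>L$, and there are finitely many others up to isomorphism. Hence with high probability $\cH$ admits no swap. By Lemma~\ref{lem:swap}, it is then the unique smallest hypergraph with its projection, and so it can be recovered.

\medskip
\noindent\textbf{Above the threshold.}
If $\delta>\delta_*$, apply Theorem~\ref{thm:nothing} with $\eta=\frac12$. It remains to treat $\delta>\delta_a$. Here we follow Appendix~D of~\cite{BGPY}, which uses many disjoint copies of a hypergraph found in~\cite{BGP}.

Take a set $S$ of $d-1$ vertices and two more vertices $u,u'$. Let $K$ consist of the \emph{central} hyperedge $S\cup\{u\}$ and, for each pair $xy$ with $x\in S$ and $y\in\{u,u'\}$, a hyperedge made of $xy$ and $d-2$ new vertices. Then $|K|=2d-1$. Replacing the central hyperedge by $S\cup\{u'\}$ does not change $\proj(K)$.

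For nonempty $J\subseteq K$ put $s=|V(J)|-(d-2)|J|$, so that $n^{|V(J)|}p^{|J|}=\Theta(n^{s-(1-\delta)|J|})$. If $J$ omits the central hyperedge, then $s$ is the number of vertices of $J$ in $S\cup\{u,u'\}$. If $J$ contains it, then $s=3$ when $u'\in V(J)$ and $s=2$ otherwise. So either $s\geq3$, or $s=2$ and $|J|\leq d$. Since $1-\delta<\frac{3}{2d-1}<\frac2d$, in both cases $n^{|V(J)|}p^{|J|}\to\infty$.

Fix $k$ and take $k$ disjoint blocks of $\lfloor n/k\rfloor$ vertices. Let $X$ count the copies of $K$ in $\cH$ inside one block, so that $\E X=\Theta(n^{|V(K)|}p^{|K|})$. We make the usual second moment calculation~\cite[Chapter~3]{JLR}. There are $O(n^{2|V(K)|-|V(J)|})$ pairs of potential copies whose common hyperedges form a copy of $J$, and each such pair is present with probability $p^{2|K|-|J|}$. Therefore
\[
\frac{\Var X}{(\E X)^2}=O\Bigl(\sum_{\emptyset\neq J\subseteq K}n^{-|V(J)|}p^{-|J|}\Bigr)=o(1),
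\]
and with high probability every block contains a copy of $K$.

Suppose $H$ has a copy of $K$ in every block. Replacing the central hyperedge in any one of these copies gives $k$ distinct hypergraphs other than $H$, each with the same projection and at most $|H|$ hyperedges. Once $p\leq\frac12$, each is at least as likely as $H$, so
\[
\Pr[\cH=H]\leq\frac{1}{k+1}\Pr[\proj(\cH)=\proj(H)].
\]
An estimator is correct on at most one hypergraph with each projection. Summing over projections, its success probability is at most $\frac1{k+1}+o(1)$. As $k$ is arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:exactw}}

For $\delta>\delta_*$, apply Theorem~\ref{thm:nothing} with $\eta=\frac12$. Let $\delta<\delta_*$. By Theorem~\ref{thm:dense}(c), the expected number of admitted copies of a fixed balanced swap is at most
\[
n^{|U|}p^{|A|}=O\bigl(n^{-(\delta_*-\delta)|A|}\bigr)=o(1).
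\]
Together with Lemma~\ref{lem:bounded}, this shows that with high probability $\cH$ admits no balanced swap. By Lemma~\ref{lem:swap}, no other hypergraph then has the same weighted projection.\qed

\section{Density of swaps}\label{app:dense}

The sets $U$ and $P$, the idea of bounding $|U|$ through the degrees in $D$ and $P$, and the proof of part~(c) come from Appendix~E of~\cite{BGPY}. The basic degree count there shares each hyperedge and each pair equally among its vertices. It falls short for $d=3,4$ at vertices that lie in only one member of $D$. We give the pairs at these vertices a larger weight and share it unequally.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Put
\[
\varepsilon=1-\gamma=\max\Bigl(\theta,\frac{3}{2d-1}\Bigr),\qquad \kappa=d-1-\gamma=d-2+\varepsilon.
\]
The \emph{degree} of a vertex is the number of members of $D$ that contain it, and a \emph{leaf} is a vertex of degree $1$. If $x$ is a leaf of $h\in D$, then the pairs of $P$ at $x$ are exactly the $d-1$ pairs of $h$ at $x$, and they lie in no other member of $D$. Give a pair of $P$ weight $\varepsilon$ if it contains a leaf, and weight $\theta$ otherwise.

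\medskip
\noindent\textbf{Part (a).}
Let $t=|g\cap U|$. If all pairs of $P$ inside $g$ have weight $\theta$, then~\eqref{eq:key} gives $w(g)\leq t-1-\delta_*\leq t-1-\gamma$. This covers $d\geq5$, where $\varepsilon=\theta$.

Otherwise $d\in\{3,4\}$ and $g$ contains a leaf $x$ of some $h\in D$. Since $g\neq h$, there is a vertex $y\in g\setminus h$, and $xy\notin P$. So $g$ contains at most $\min\bigl(\binom t2,r-1\bigr)$ pairs of $P$. For $t=2,\dots,d$ these bounds are $1,2$ when $d=3$ and $1,3,5$ when $d=4$. In each case the bound equals $1+(d-2)(t-2)$. As $(d-2)\varepsilon\in\{\frac35,\frac67\}$, we get $w(g)\leq\varepsilon+t-2=t-1-\gamma$.

\medskip
\noindent\textbf{Part (b).}
If $|D|=1$, then $\kappa|A|+w(P)=d-2+(r+1)\varepsilon\geq d-2+(d+1)\theta=d$, as required.

Assume $|D|\geq2$. By two-connectedness, each member of $D$ has at most $d-2$ leaves. Give each member of $D$ a charge of $\kappa/2$, and give each pair of $P$ a charge equal to its weight. Since $|A|\geq|B|$, the total is at most $\kappa|A|+w(P)$. It suffices to move the charge so that every vertex of $U$ receives at least $1$.

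Let $\alpha=\delta_*/2$ and $\beta=\theta/2$, so that $\alpha+\beta=\frac12$ and $\alpha\geq\beta$. There are two rules.
\begin{enumerate}
\item A member of $D$ without leaves gives $\alpha$ to each of its vertices. A pair of $P$ without leaves gives $\beta$ to each of its ends.
\item A member of $D$ with leaves collects the charge of all pairs at those leaves. It gives $1$ to each of its leaves and $\alpha+\beta$ to each of its other vertices.
\end{enumerate}
There is enough charge for the first rule, because $2d\alpha=d-1-\delta_*\leq\kappa$ and $2\beta=\theta$. Under the second rule, a member with $j$ leaves collects from $j(2d-1-j)/2$ pairs and gives away $(d+j)/2$. Twice its remaining charge is
\[
\kappa+j(2d-1-j)\varepsilon-d-j=\bigl[(2d-1)\varepsilon-3\bigr]+(j-1)\bigl[(2d-2-j)\varepsilon-1\bigr].
\]
The first bracket is nonnegative by the definition of $\varepsilon$. The second is positive because $j\leq d-2$ and $d\varepsilon\geq d\theta>1$.

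Every leaf receives $1$. Any other vertex $v$ receives $\alpha$ from each member containing it, plus some bonuses of size $\beta$. Observe that if $v,x\in h\in D$ and $vx\in P$, then $v$ receives a bonus: from $h$ if $x$ is a leaf, and from the pair $vx$ if it is not.
\begin{itemize}
\item Suppose $v$ has degree $2$, and lies in $h$ and $h'$. Choose $x\in h\setminus h'$ and $x'\in h'\setminus h$. Each of $vx$ and $vx'$ lies in just one member of $D$, so both are in $P$. Thus $v$ gets one bonus from $h$ or $vx$, and another from $h'$ or $vx'$. It receives at least $2\alpha+2\beta=1$.
\item Suppose $v$ has degree $3$. One of $A$ and $B$ has at most one member through $v$. Take $h\ni v$ from the other family, and choose $x\in h\setminus\{v\}$ outside that member, if there is one. Then $vx\in P$, so $v$ receives at least $3\alpha+\beta\geq1$.
\item Suppose $v$ has degree at least $4$. Then it receives at least $4\alpha\geq1$.
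\end{itemize}

\noindent\textbf{Part (c).}
The multiplicities of the pairs at a vertex $v$ sum to $d-1$ times the number of hyperedges through $v$. So in a balanced swap, each $v\in U$ lies in equally many members of $A$ and of $B$. This number is not $1$, since the two members would then both consist of $v$ and its neighbors in $\proj(A)=\proj(B)$, whereas $A\cap B=\emptyset$. Hence $|U|\leq\frac d2|A|\leq d\delta_*|A|=(d-1-\delta_*)|A|$.
\end{proof}

\end{document}
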